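\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lb}{\bar\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Cederwall's pure spinor equations of motion to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quartic pure spinor actions for $D=10$ super-Born-Infeld and $D=11$ supergravity are known to reproduce the usual superspace equations to first order in the coupling. We extend this to all orders. In each theory there is a local, manifestly supersymmetric expression for the pure spinor superfield in terms of the usual superfields, unique up to gauge transformations, which reduces Cederwall's equation to the complete superspace equation. The proof rests on a vanishing theorem that needs no restriction on poles. In $D=10$ we also determine how far the quartic action fixes the theory. Gauge-invariant ambiguities in the reduction are field redefinitions through order $F^{14}$, but a D-term at order $F^{16}$ depends on the choice of a pole.
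\end{abstract}

\section{Introduction}

Superfields that depend on a pure spinor $\lambda^\alpha$ keep all the supersymmetries of $D=10$ super-Yang-Mills and $D=11$ supergravity manifest \cite{Howe,B10,B11,CNT}. Together with the non-minimal variables $(\lb_\alpha,r_\alpha)$ \cite{Bnm}, they also lead to off-shell actions. Two of these actions are quartic in a single superfield $\Psi$, although they are meant to describe non-polynomial theories. One is the action of Cederwall and Karlsson for abelian $D=10$ super-Born-Infeld \cite{CK}, and the other is Cederwall's action for $D=11$ supergravity \cite{C1,C2}.

Both actions solve the master equation, but the non-minimal variables obscure their relation to ordinary superspace. Berkovits and Guillen \cite{BG} showed that, to first order in the coupling, the solutions can be written as
\begin{equation}\label{dec}
\Psi=\tilde\Psi(x,\theta,\lambda)+\Lambda(\phi,\lambda,\lb,r).
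\end{equation}
Here $\phi$ denotes the usual on-shell superfields, and $\tilde\Psi$ is $\lambda^\alpha A_\alpha$ or $\lambda^\alpha\lambda^\beta\lambda^\gamma C_{\alpha\beta\gamma}$. They expected this to persist at higher orders. The Born-Infeld case had been treated to the same order by Chang, Lin, Wang and Yin \cite{Y2}. These authors noted that the quartic action might differ from the D9-brane action by D-terms, that is, by full superspace integrals, whereas Cederwall and Karlsson had conjectured that it is Born-Infeld theory \cite{CK,Crev}. Hahner and Saberi \cite{HS} later derived the $D=11$ action from a homotopy Poisson structure on flat superspace, appealing to the expected uniqueness of the theory to identify it with supergravity. We know of no comparison with the superspace constraints beyond first order.

In this paper, the decomposition \eqref{dec} will be established to all orders for both theories. We will show that there is a local and manifestly super-Poincar\'e covariant $\Lambda$, given by a power series in the coupling that starts at first order, with the following properties.
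\begin{itemize}
\item[(a)] If $\phi$ satisfies the complete constraints of the D9-brane, or of $D=11$ supergravity, then \eqref{dec} satisfies Cederwall's equation.
\item[(b)] Conversely, suppose that \eqref{dec} and the constraints hold below some order. At that order, Cederwall's equation is equivalent to the usual constraint on $\tilde\Psi$, imposed on $\Psi-\Lambda$.
\item[(c)] On shell, $\Lambda$ is unique up to gauge transformations of Cederwall's action with local covariant parameters. Gauge transformations of $\phi$ act on $\Psi$ by transformations of this kind.
\end{itemize}

The method is to treat the terms of $\Lambda$ as cochains. Let $\cC_n$ be the space of local covariant expressions with $n$ on-shell linearized fields and with the dimension of $\Psi$. Its BRST cohomology at ghost number $G$ will be shown to obey
\begin{equation}\label{van}
H^G(\cC_n)=0\quad\text{for}\quad
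\begin{cases} n>3G-2 & (D=10),\\ n>G-2 & (D=11).\end{cases}
\end{equation}
So the only possible obstruction to \eqref{dec} occurs at first order, where it is known to vanish. The idea of computing such cohomology one pure spinor at a time is due to Movshev and Schwarz \cite{MS}. It was developed in \cite{MS,Y1} for gauge-covariant operators of super-Yang-Mills, where the relation between D-terms and top Dolbeault cohomology was also found. The cohomology at a fixed pure spinor is the twist of the linearized theory \cite{SW,EH}. Here these ideas are extended to the gauge-dependent expressions that occur in $\Lambda$, in both dimensions, and applied to the non-linear equations.

It was stressed in \cite{BG} that arbitrary poles make the BRST cohomology trivial, because $\xi=(\lb\theta)/(\lambda\lb+r\theta)$ obeys $Q\xi=1$, and that bounds on poles are hard to reconcile with interactions. We impose no bound. Manifest supersymmetry excludes $\xi$, and it is preserved by the interactions and by the non-linear gauge transformations. Poles do leave an ambiguity in the theory that one extracts. In $D=10$ its gauge-invariant part first appears at order $F^{16}$, so the conjecture of \cite{CK} holds in the sense of (a)--(c), but the equation of motion alone does not fix the D-terms. Statements (a)--(c) concern formal expansions around flat superspace. We do not study their convergence or the regularization of the action integrals.

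Section 2 defines covariant superfields and proves \eqref{van} in $D=10$. Section 3 proves (a)--(c) for Born-Infeld, where the equation obtained for $\tilde\Psi$ is
\begin{equation}\label{BImin}
Q\tilde\Psi+\frac k2(\chi\gamma^mQ\chi)(\lambda\gamma_m\chi)
-\frac{9k^2}{8}(\chi\gamma^mQ\chi)(\chi\gamma^nQ\chi)\cF_{mn}=0 .
\end{equation}
It also locates the D-term ambiguity, and gives a closed formula for an embedding into type IIB superspace associated with any solution $\Psi$. Section 4 proves \eqref{van} in $D=11$, and section 5 proves (a)--(c) for supergravity. Appendix A computes the cohomology at a fixed pure spinor, Appendix B relates $\tilde\Psi$ to the other supergravity superfields, and Appendix C constructs the D-term.

\section{Ten-Dimensional Pure Spinor Superfields and Super-Maxwell}

In this section we recall the linearized theory and then study the cohomology of composite superfields. We work over the complex numbers.

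\subsection{$D=10$ Super-Maxwell}

The variables obey $\lambda\gamma^m\lambda=\lb\gamma^m\lb=\lb\gamma^mr=0$, and
\begin{equation}
Q=Q_0+\bar\partial,\qquad Q_0=\lambda^\alpha D_\alpha,\qquad
\bar\partial=r_\alpha\frac{\partial}{\partial\lb_\alpha},\qquad
D_\alpha=\partial_\alpha-(\gamma^m\theta)_\alpha\partial_m .
\end{equation}
A superfield is called minimal if it is polynomial in $\lambda$ and independent of $(\lb,r)$. The physical superfield $\tilde\Psi=\lambda^\alpha A_\alpha$ has ghost number $g=1$, and $Q\tilde\Psi=0$ implies
\begin{equation}\label{lin}
D_{(\alpha}A_{\beta)}=-\gamma^m_{\alpha\beta}A_m,\qquad
\partial_mA_\alpha-D_\alpha A_m=(\gamma_m\chi)_\alpha,\qquad
Q\chi=-\tfrac12\gamma^{mn}\lambda F_{mn}.
\end{equation}

The cohomology of $Q_0$ on minimal superfields is that of the BV complex of super-Maxwell, with the antifields at ghost numbers 2 and 3 \cite{B10,CNT}. For polynomials or formal Taylor series in $x$, the Maxwell and Dirac equations can be solved for any source obeying the conservation law, and every function is a divergence. For such superfields, therefore,
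\begin{equation}\label{acyc}
H^G(Q_0)=0\qquad\text{for } G>g .
\end{equation}
The identities to be proved are local, so it is enough to test them on Taylor series.

\subsection{Covariant non-minimal superfields}

We assign the dimensions $[\partial_m]=1$, $[D_\alpha]=\frac12$, $[\lambda]=-\frac12$, $[\lb]=[r]=0$ and $[\Psi]=-2$. Then $[\chi]=-\frac12$ and $[F_{mn}]=0$. The Born-Infeld coupling is dimensionless with this assignment, and serves to count fields.

A \emph{covariant superfield} is a Lorentz scalar of dimension $[\Psi]$ which is polynomial in the superfields $\phi=(A_\alpha,A_m,\chi,F_{mn})$ and their derivatives $D_\alpha,\partial_m$. Its coefficients are polynomials in $\lambda,\lb,r$ and $(\lambda\lb)^{-1}$, of degree zero under a common rescaling of $\lb$ and $r$. They do not depend on $x$ or $\theta$. The ghost number $G$ is the degree in $\lambda$ plus the degree in $r$. Gauge invariance is not required.

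Let $M$ be the span of the superfields $\phi$ and all their derivatives, modulo the linearized equations. The covariant superfields of degree $n$, taken modulo these equations, have coefficients in the graded symmetric power $\Sym^nM$. They form a complex $\cC_n$ with differential $Q$.

\subsection{Cohomology of covariant superfields}\label{sec:van}

It will now be shown that $H^G(\cC_n)=0$ for $n>3G-2$.

Fix a point $(\lambda,\lb)$ with $\lambda\lb\neq0$. The bivector $(\lambda\gamma^{mn}\lb)/(\lambda\lb)$ defines a Lorentz generator $J$, the $U(1)$ of $U(5)$, which rescales $\lambda$ and $\lb$. We normalize it so that $\lambda^\alpha D_\alpha$ has charge $s=\frac52$. Five of the derivatives $\partial_m$ have charge $+1$, and the other five, denoted $\partial_i$, have charge $-1$. Relative to $\lb$, the eleven independent components of $r$ have charges
\begin{equation}
e=0\ \ (\text{one component}),\qquad e=2\ \ (\text{ten components}).
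\end{equation}
On $\Sym^nM$ define the grading
\begin{equation}
\tau=\text{dimension}+J .
\end{equation}

By Appendix A, the cohomology of $\lambda^\alpha D_\alpha$ on $M$ at this point is spanned by
\begin{equation}\label{basis}
\partial_{i_1}\cdots\partial_{i_d}\tilde\Psi,\qquad d\geq0 .
\end{equation}
Since $\partial_i$ has $\tau=0$, all these classes have the same value of $\tau$, namely
\begin{equation}\label{tau0}
\tau_0=[\Psi]+g\left(s+\tfrac12\right).
\end{equation}
By the K\"unneth formula, the cohomology on $\Sym^nM$ lies entirely at $\tau=n\tau_0$.

Now let $X\in\cC_n$ be closed and have ghost number $G$. Let $X_q$ be its term of lowest degree $q$ in $r$. Then $Q_0X_q=0$, and $X_q$ has degree $G-q$ in $\lambda$. At the chosen point, consider the coefficient of a product of components of $r$ with charges $e_1,\dots,e_q$. It is an element of $\Sym^nM$ of dimension $[\Psi]+\frac12(G-q)$. Lorentz invariance and the homogeneity in $\lambda$ and in $(\lb,r)$ fix its charge to be $s(G-q)+e_1+\dots+e_q$. Hence it has
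\begin{equation}\label{tau}
\tau=[\Psi]+G\left(s+\tfrac12\right)+\sum_{l=1}^q\left(e_l-s-\tfrac12\right).
\end{equation}
In $D=10$ one has $\tau_0=1$, and every term in the sum is negative, so $\tau\leq3G-2$. If $n>3G-2$, it follows that $X_q$ is $Q_0$-exact at every point.

The primitives can be chosen covariantly. The pairs of pure spinors with $\lambda\lb\neq0$ form an affine variety on which $J$ is regular. The terms of degree $q$ in $r$ with the dimension and charge just found form a vector bundle of finite rank over it, and so do those with $G$ replaced by $G\pm1$. The sequence of these three bundles is exact in the middle in every fibre. Both maps therefore have constant rank, and on an affine variety the sequence of regular sections is then also exact. Projecting a primitive onto its Lorentz-invariant part with the required degrees gives $Y_q\in\cC_n$ with $X_q=Q_0Y_q$.

The closed element $X-QY_q$ starts at a higher power of $r$. Since $r$ is fermionic, repeating the argument finitely many times shows that $X$ is exact.

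Two variants will be needed. First, the same bound holds for the subcomplex built from the gauge-invariant fields $\chi$, $F_{mn}$ and their derivatives, since this only removes the class with $d=0$ from \eqref{basis}. Second, expressions that are linear in an additional unconstrained superfield have no cohomology for any $n$, since $\lambda^\alpha D_\alpha$ has no cohomology on the derivatives of such a superfield. Both facts are shown in Appendix A.

\section{Abelian Supersymmetric Born-Infeld to All Orders}

In this section we compare the equation of Cederwall and Karlsson with the superspace constraints of the D9-brane.

\subsection{Physical operators}

The operators of \cite{CK} are built from
\begin{equation}
\Delta_m=\partial_m+\frac{(r\gamma_mD)}{4(\lambda\lb)}
-\frac{(r\gamma_{mnp}r)N^{np}}{32(\lambda\lb)^2},\qquad
N^{np}=\lambda\gamma^{np}\frac{\partial}{\partial\lambda},
\end{equation}
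and the equation of motion of the quartic action is
\begin{equation}\label{CKeq}
\E(\Psi)\equiv Q\Psi+\frac{k}{8(\lambda\lb)^2}(\lb\gamma^{mnp}r)\,\Delta_m\Psi\Delta_n\Psi\Delta_p\Psi=0 .
\end{equation}
The map $\E$ takes covariant superfields to covariant superfields. Its linearization around $\Psi$ is
\begin{equation}\label{QPsi}
Q_\Psi=Q+v^m\Delta_m,\qquad
v^m=\frac{3k}{8(\lambda\lb)^2}(\lb\gamma^{mnp}r)\,\Delta_n\Psi\Delta_p\Psi ,
\end{equation}
and the gauge transformations are $\delta\Psi=Q_\Psi\Omega$. The master equation, proved in \cite{CK}, states that the integral of $\E(\Psi)^2$ vanishes. Its variation is the Noether identity
\begin{equation}\label{bianchi}
Q_\Psi\,\E(\Psi)=0\qquad\text{for every }\Psi .
\end{equation}
One more variation gives $Q_\Psi^2=0$ on solutions.

We will also use the first-order result of \cite{BG,Y2}. There is a covariant cubic superfield $\Lambda^{(1)}$ such that, modulo the linearized equations,
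\begin{equation}\label{first10}
Q\Lambda^{(1)}+\frac{(\lb\gamma^{mnp}r)}{8(\lambda\lb)^2}\Delta_m\tilde\Psi\Delta_n\tilde\Psi\Delta_p\tilde\Psi
=(\lambda\gamma^m\chi)(\lambda\gamma^n\chi)F_{mn}.
\end{equation}

\subsection{$D=10$ Born-Infeld constraints}\label{sec:D9}

We treat $d$ as odd, so that $d\theta$ commutes. Then $d=d\theta^\alpha D_\alpha+\Pi^m\partial_m$ with $\Pi^m=dx^m+d\theta\gamma^m\theta$. The D9-brane lies in type IIB superspace at $\theta_\pm=\theta\pm\sigma\chi$, where $\sigma^2=-\frac32k$. The pull-backs of the vector supervielbein and of the two-form are
\begin{equation}
\hat\Pi^m=\Pi^m-\tfrac{3k}{2}\,\chi\gamma^md\chi,\qquad
B=\left(\Pi^m-\tfrac k2\,\chi\gamma^md\chi\right)(\chi\gamma_md\theta).
\end{equation}
The identity $\gamma^m_{(\alpha\beta}(\gamma_m)_{\gamma)\delta}=0$ gives $dB=-\hat\Pi^m(d\chi\gamma_md\theta)$. With $A=d\theta^\alpha A_\alpha+\Pi^mA_m$, the complete super-Born-Infeld equations are \cite{ABKZ,Ker,BP}
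\begin{equation}\label{D9}
K\equiv dA-B-\tfrac12\hat\Pi^m\hat\Pi^n\cF_{mn}=0 .
\end{equation}
They are polynomial in $\phi=(A_\alpha,A_m,\chi,\cF_{mn})$, and the term of order $k^i$ has degree $2i+1$. At $k=0$ they reduce to \eqref{lin} with $\cF_{mn}=F_{mn}$.

Setting $d\theta=\lambda$ and $\Pi^m=0$ in \eqref{D9} gives \eqref{BImin}. By \eqref{lin} and $(\gamma^m\lambda)_\alpha(\gamma_m\lambda)_\beta=0$, the cubic term of that equation is, on the linearized shell,
\begin{equation}\label{cubic}
\tfrac12(\chi\gamma^mQ\chi)(\lambda\gamma_m\chi)=(\lambda\gamma^m\chi)(\lambda\gamma^n\chi)F_{mn}.
\end{equation}

The constraints are \emph{unobstructed}, meaning that a solution modulo $k^i$ extends to all orders. To see this, let $K=k^iK_i+\dots$. Every term of $dK$ contains a factor $\hat\Pi^m$, so $(dK_i)_{\alpha\beta\gamma}=0$. Hence $\lambda^\alpha\lambda^\beta(K_i)_{\alpha\beta}$ is closed, and by \eqref{acyc} it can be cancelled by correcting $A_\alpha$. A correction to $A_m$ cancels the rest of $(K_i)_{\alpha\beta}$. The same identity now reads $\gamma^m_{(\alpha\beta}(K_i)_{\gamma)m}=0$. So $(K_i)_{m\alpha}$ is a gamma-trace, which is cancelled by correcting $\chi$. Finally, $(K_i)_{mn}$ is cancelled by correcting $\cF_{mn}$.

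\subsection{The decomposition to all orders}\label{sec:all}

We now construct $\Lambda=\sum_{i\geq1}k^i\Lambda^{(i)}$, where $\Lambda^{(i)}$ is covariant and has degree $2i+1$ in $\phi$. Write $\approx$ for equality modulo the constraints \eqref{D9} and their derivatives. A covariant superfield that vanishes in $\cC_n$ is a combination of the linearized equations. Using \eqref{D9}, it can be replaced by covariant terms of higher order in $k$.

To prove (a), suppose that $\Psi'=\tilde\Psi+\sum_{j<i}k^j\Lambda^{(j)}$ satisfies
\begin{equation}\label{ind}
\E(\Psi')\approx k^iX+O(k^{i+1}),
\end{equation}
where $X$ is covariant, of degree $2i+1$ and ghost number 2. This holds for $i=2$ by \eqref{BImin}, \eqref{first10} and \eqref{cubic}. Take any linearized solution $\phi_0$, extend it to a solution of \eqref{D9}, and evaluate the identity \eqref{bianchi} for $\Psi'$ on it. The term of order $k^i$ is $QX(\phi_0)=0$. So $X$ is closed in $\cC_{2i+1}$.

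Since $2i+1>4$, the vanishing theorem gives a covariant $\Lambda^{(i)}$ with
\begin{equation}\label{rec}
Q\Lambda^{(i)}=-X\qquad\text{in }\cC_{2i+1}.
\end{equation}
Adding $k^i\Lambda^{(i)}$ to $\Psi'$ gives \eqref{ind} with $i$ replaced by $i+1$. This proves (a).

To prove (b), let $\phi$ solve \eqref{D9} modulo $k^i$, and let $\Psi=\tilde\Psi+\Lambda$ modulo $k^i$. A subscript will denote the coefficient of a power of $k$ after $\phi=\sum_jk^j\phi_j$ has been substituted. The term of order $k^i$ in \eqref{BImin} has the form $Q\tilde\Psi_i=S_i$. Both $S_i$ and $\Lambda_i$ depend only on $\phi_0,\dots,\phi_{i-1}$. Extend $\phi$ to a solution and subtract $\E(\tilde\Psi+\Lambda)=0$ from $\E(\Psi)$. The result is
\begin{equation}\label{conv}
\E(\Psi)_i=Q(\Psi_i-\tilde\Psi_i-\Lambda_i)=Q(\Psi_i-\Lambda_i)-S_i ,
\end{equation}
which is (b). If $\Psi_i-\Lambda_i$ is a minimal solution of this equation, it differs from $\tilde\Psi_i$ by a super-Maxwell solution. That can be absorbed in $\phi_i$, and the argument continues at the next order.

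To prove (c), take two covariant solutions with linear term $\tilde\Psi$ that first differ at order $k^i$, where $i\geq1$. Their difference is closed in $\cC_{2i+1}$ and has ghost number 1. Since $2i+1>1$, it equals $Q\Omega$ with $\Omega$ covariant. The finite gauge transformation generated by $k^i\Omega$ removes it and preserves covariance, so one can proceed by induction.

Finally, let $\delta_\omega$ be a gauge transformation of $\phi$ with parameter $\omega(x,\theta)$. Then $\delta_\omega\Psi$ is linear in the unconstrained superfield $\omega$ and obeys $Q_\Psi\delta_\omega\Psi\approx0$. Its lowest term is $Q$-exact by the second variant in section \ref{sec:van}. Since $Q_\Psi^2\approx0$, iteration gives $\delta_\omega\Psi\approx Q_\Psi\Omega$ with $\Omega$ local in $\phi$ and $\omega$. This completes the proof of (a)--(c) in $D=10$.

\subsection{Poles and D-terms}\label{sec:poles}

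The uniqueness in (c) refers to a given set of constraints. One can also ask whether another choice of $\Lambda$ would extract another theory from \eqref{CKeq}. Let $\Xi\in\cC_{2i+1}$ be such that
\begin{equation}
\cG=Q\Xi
\end{equation}
is minimal. Adding $k^i\Xi$ to $\Lambda$ adds $k^i\cG$ to \eqref{BImin} at that order. For $i\geq2$, every closed minimal $\cG$ of ghost number 2 arises in this way, by \eqref{van}. The change is a field redefinition when $\Xi$ can be chosen minimal. It will now be shown that \emph{for gauge-invariant $\cG$ this is always possible when $2\leq i\leq6$, and is not always possible when $i=7$.}

The substitution $r\to r-\lb(\lambda r)/(\lambda\lb)$ commutes with $Q$ on functions of degree zero in $(\lb,r)$, and it does not affect minimal superfields. After this substitution, a term of degree $j$ in $\lambda$ and $q$ in $r$ is a $(0,q)$-form with values in $\mathcal O(j)$ on $SO(10)/U(5)$, and $\bar\partial$ is the Dolbeault operator. By the Borel-Weil-Bott theorem (see \cite{Y1}), its cohomology consists of the polynomials in $\lambda$ at $q=0$ and the dual of the polynomials of degree $-8-j$ at $q=10$. For an expression of ghost number 2, let $\Res$ denote the integral of its $r^{10}$ term over $SO(10)/U(5)$. The class of the $r^{10}$ term of $\Xi$ is then measured by
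\begin{equation}\label{res}
\cB^\alpha=\Res(\lambda^\alpha\Xi).
\end{equation}

If $\cB^\alpha=0$, then $\Xi$ is minimal up to an exact term. Indeed, since $Q\Xi$ is minimal, the term of $\Xi$ with the most $r$'s is $\bar\partial$-closed. If it contains $r$ it is $\bar\partial$-exact, and it can be removed by subtracting a $Q$-exact term. Continuing downwards leaves a holomorphic term independent of $r$.

For gauge-invariant $\cG$, the first variant in section \ref{sec:van} allows us to take $\Xi$ gauge invariant. The $r^{10}$ term of $\Xi$ has degree $-9$ in $\lambda$, so $\cB^\alpha$ has dimension $-\frac{13}2$. The only gauge-invariant field of negative dimension is $\chi$, so $\cB^\alpha$ contains at least thirteen factors of $\chi$. With exactly thirteen fields it still vanishes, because $\wedge^{13}\mathbf{16}$ is irreducible of dimension 560 and contains no spinor. Hence $\cB^\alpha=0$ for $2i+1\leq13$.

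For $i=7$ one can take
\begin{equation}\label{Dterm}
\cB^\alpha=\frac{\delta I}{\delta A_\alpha},\qquad I=\int d^{10}x\,d^{16}\theta\,\chi^{16}.
\end{equation}
Appendix C constructs the corresponding $\Xi$ and shows that it changes the sixteen-photon amplitude. So the gauge-invariant ambiguities are field redefinitions through order $F^{14}$ in the Lagrangian, and the coefficient of this $F^{16}$ term is not determined by \eqref{CKeq}. This answers the question of \cite{Y2} for the equations of motion. The pole responsible has degree $\lambda^{-9}$, so excluding the $\lambda^{-11}$ pole of $\xi$ does not remove it.

\subsection{A closed formula for the embedding}

Part of the D9-brane geometry can be read off from \eqref{CKeq} with no expansion in $k$. For any solution $\Psi$, define
\begin{equation}
W=\hat\chi\Psi,\qquad \hat\chi=\frac{\gamma^m\lb}{2(\lambda\lb)}\Delta_m,\qquad
\nu=Q_\Psi\theta,\qquad \mu=Q_\Psi W ,
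\end{equation}
and put $\theta_\pm=\theta\pm\sigma W$ and $\lambda_\pm=\nu\pm\sigma\mu$. We will show that
\begin{equation}\label{emb}
Q_\Psi x^m+\tfrac12\sum_\pm\lambda_\pm\gamma^m\theta_\pm=0,\qquad
Q_\Psi\Psi=k(W\gamma^m\mu)(W\gamma_m\nu),\qquad
\lambda_\pm\gamma^m\lambda_\pm=0 .
\end{equation}
The first two equations are $\hat\Pi^m=0$ and $dA=B$ with $(d,\chi,A)$ replaced by $(Q_\Psi,W,\Psi)$. The first and last say that $Q_\Psi$ acts on $(x,\theta_\pm)$ as the type IIB BRST operator with two pure spinors.

Since $\lb\gamma^n\gamma^m\gamma^p\lb=0$, only the term of $\mu$ in which $Q_\Psi$ turns $\lb$ into $r$ contributes to $W\gamma^m\mu$. Comparison with \eqref{QPsi} gives
\begin{equation}\label{vnu}
v^m=\frac{3k}2\,W\gamma^m\mu,\qquad \nu=\lambda+\frac{v^m\gamma_mr}{4(\lambda\lb)} .
\end{equation}
The first equation of \eqref{emb} now follows from $Q_\Psi x^m=v^m-\nu\gamma^m\theta$. For the second, \eqref{CKeq} gives $Q_\Psi\Psi=\frac23v^m\Delta_m\Psi$. Moreover $v^m\Delta_m\Psi=v^m(W\gamma_m\nu)$, because $v^m\gamma_m\lb=0$ and $\nu\lb=\lambda\lb$.

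Applying $Q_\Psi$ to the first equation gives $\sum_\pm\lambda_\pm\gamma^m\lambda_\pm=0$, so it remains to show that $\nu\gamma^m\mu=0$. The components of $\hat\chi$ commute with each other and with $\lambda\lb$, and they satisfy \cite{CK,Y2}
\begin{equation}
[Q,\hat\chi]=-\tfrac12\gamma^{mn}\lambda\,\hat F_{mn},\qquad
\hat F_{mn}=-\frac{r\gamma_{mn}\hat\chi}{4(\lambda\lb)}=\frac{(\lb\gamma_{mn}{}^pr)}{8(\lambda\lb)^2}\Delta_p .
\end{equation}
It follows that $\mu=[Q,\hat\chi]\Psi+\hat\chi\,\E(\Psi)=-\frac12\gamma^{mn}\lambda\hat F_{mn}\Psi$, and hence $\lambda\gamma^m\mu=0$. The remaining term $(\nu-\lambda)\gamma^m\mu$ is covariant under the $SU(5)$ that fixes $\lambda$ and $\lb$. It is cubic in the ten components of $r$ with $e=2$, and cubic in the five independent components of $W$. The third exterior power of a $\mathbf{10}$ is a sum of irreducible representations of dimensions 50 and 70. The product of a five-dimensional representation with the ten-dimensional one carried by $W^3$ has no component of dimension above 45. So no vector can be formed, and \eqref{emb} follows.

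\section{Eleven-Dimensional Pure Spinor Superfields and Supergravity}

In this section we recall the $D=11$ constraints and prove the second half of \eqref{van}. Now $g=3$ and $[\Psi]=-3$. The cohomology of $Q_0$ is that of the BV complex of linearized supergravity \cite{B11,CNT}. Equation \eqref{acyc} again holds, since the linearized equations can be solved for conserved sources and the remaining antifield equations are solved by the Poincar\'e lemma.

\subsection{$D=11$ Supergravity constraints}

The superspace equations \cite{CF,BH} state that the torsion $T^a$ has its flat components, and that
\begin{equation}\label{sugra}
\hat H+\kappa\,dC=c\,E^aE^bE^\alpha E^\beta(\Gamma_{ab})_{\alpha\beta}+\frac{\kappa}{24}E^aE^bE^cE^dH_{abcd}.
\end{equation}
Here $\hat H=c\,\Pi^a\Pi^b(d\theta\Gamma_{ab}d\theta)$ is the flat four-form, and the constant $c\neq0$ sets the normalization of $C$. We write the deviations of the supervielbein and the connection from their flat values as $\kappa$ times new fields. The superfields $\phi$ are the components of these fields and of $C$ in the basis $(\Pi^a,d\theta^\alpha)$, together with $H_{abcd}$. The constraints are polynomial in $\phi$, and the term of order $\kappa^i$ has degree $i+1$ once an overall factor of $\kappa$ is removed.

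Setting $d\theta=\lambda$ and $\Pi^a=0$ turns $C$, $E^a$ and $E^\alpha$ into $\tilde\Psi$, $\kappa\Phi^a$ and $\lambda^\alpha+\kappa\Phi^\alpha$, which defines $\Phi$. Equation \eqref{sugra} then becomes
\begin{equation}\label{SGmin}
Q\tilde\Psi=c\kappa\,(\Gamma_{ab})_{\alpha\beta}(\lambda^\alpha+\kappa\Phi^\alpha)(\lambda^\beta+\kappa\Phi^\beta)\Phi^a\Phi^b
+\frac{\kappa^4}{24}\Phi^a\Phi^b\Phi^c\Phi^dH_{abcd}.
\end{equation}

Up to gauge transformations, solutions of the constraints correspond to solutions of the component equations of \cite{CJS}, as shown in \cite{CF,BH}. This implies that the constraints are unobstructed. Given a solution modulo $\kappa^i$, the sources in the component equations at the next order are conserved by the Noether identities, so these equations can be solved. The resulting superfields agree with the given ones modulo $\kappa^i$ after a gauge transformation.

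\subsection{Cohomology of covariant superfields}

Covariant superfields, $M$ and $\cC_n$ are defined as in section 2, with $(\lambda\lb)^{-1}$ replaced by $\eta^{-1}$, where $\eta=(\lambda\Gamma^{ab}\lambda)(\lb\Gamma_{ab}\lb)$. It will now be shown that $H^G(\cC_n)=0$ for $n>G-2$.

Fix a point with $\eta\neq0$. The pure spinor identities \cite{C2,BG}
\begin{equation}
(\lambda\Gamma^{[ab}\lambda)(\lambda\Gamma^{cd]}\lambda)=0,\qquad(\lambda\Gamma^{ab}\lambda)\,\Gamma_b\lambda=0
\end{equation}
show that $\lambda\Gamma^{ab}\lambda$ defines a null two-plane $V_+$ whose vectors annihilate $\lambda$. In the same way $\lb$ defines a null two-plane $V_-$, and $\eta\neq0$ says that the two planes are dual. Let $J$ be the Lorentz generator which is $\pm1$ on $V_\pm$ and zero on their seven-dimensional orthogonal complement $V_0$. It is proportional to $\eta^{-1}(\lambda\Gamma^{c[a}\lambda)(\lb\Gamma_c{}^{b]}\lb)$, so it is regular on the affine variety $\eta\neq0$.

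Under $J$ a spinor splits as $\mathbf 8_{+1}\oplus\mathbf{16}_0\oplus\mathbf 8_{-1}$, with $\lambda\in\mathbf 8_{+1}$ and $\lb\in\mathbf 8_{-1}$. Thus $s=1$. Both are non-null spinors of $Spin(7)$, since otherwise their bivectors would vanish. The seven gamma matrices of $V_0$ therefore take each of them to seven independent spinors, and those of the opposite two-plane give two more.

It follows that the anticommutators of $\lambda^\alpha D_\alpha$ with the $D_\beta$ span the nine translations of charge $0$ and $+1$. By Appendices A and B, the cohomology on $M$ is again \eqref{basis}, now with two derivatives $\partial_i$ of charge $-1$. Equation \eqref{tau0} gives $\tau_0=\frac32$.

It also follows that $\lb\Gamma^ar=0$ removes seven components of $r$ in $\mathbf 8_{+1}$ and two in $\mathbf{16}_0$. Relative to $\lb$, the remaining components have charges
\begin{equation}
e=0\ \ (\text{eight}),\qquad e=1\ \ (\text{fourteen}),\qquad e=2\ \ (\text{one}).
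\end{equation}
Only the last one contributes positively to the sum in \eqref{tau}, and it occurs at most once because it anticommutes. Hence
\begin{equation}
\tau\leq\tfrac32(G-2)+\tfrac12 ,
\end{equation}
which is smaller than $n\tau_0$ whenever $n\geq G-1$. The rest of the argument of section \ref{sec:van} applies unchanged.

\section{Complete $D=11$ Supergravity to All Orders}

The equation of motion of Cederwall's action is \cite{C2}
\begin{equation}\label{Ceq}
\E(\Psi)\equiv Q\Psi+\frac\kappa2\Psi\{Q,T\}\Psi
+\frac\kappa2(\lambda\Gamma_{ab}\lambda)(1-2\kappa T\Psi)R^a\Psi R^b\Psi=0 ,
\end{equation}
with the first-order differential operators
\begin{equation}
R^a=\eta^{-1}(\lb\Gamma^{ab}\lb)\partial_b+O(r),\qquad
T=8\eta^{-3}(\lb\Gamma^{ab}\lb)(\lb r)(rr)N_{ab}.
\end{equation}
Three known facts about these operators will be used.

First, they are super-Poincar\'e covariant, have degree zero in $(\lb,r)$, and are singular only at $\eta=0$. The operator $R^a$ has dimension 2 and ghost number $-2$, and $T$ has dimension 3 and ghost number $-3$ \cite{C1,C2}. So $\E$ preserves covariant superfields.

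Second, the action satisfies the master equation \cite{C2}. So \eqref{bianchi} holds, with $Q_\Psi$ the linearization of \eqref{Ceq}.

Third, on solutions of the linearized constraints \cite{C1,BG},
\begin{equation}\label{RPsi}
R^a\tilde\Psi=\beta c\,\Phi^a+Qf^a+\lambda\Gamma^a\mathcal O ,
\end{equation}
where $f^a$ and $\mathcal O$ are local, covariant and linear in $\phi$, and $\beta\neq0$ is a number that depends only on conventions. We normalize $C$ by choosing $c=-2/\beta^2$.

The last term of \eqref{RPsi} is annihilated by $\lambda\Gamma_{ab}\lambda$. So is $Q\Phi^a$, by the linearized torsion constraint. Also $\tilde\Psi\{Q,T\}\tilde\Psi=-Q(\tilde\Psi T\tilde\Psi)$ on the linearized shell. Hence there is a covariant quadratic superfield $\Lambda^{(1)}$ such that, in $\cC_2$,
\begin{equation}\label{first11}
Q\Lambda^{(1)}+\tfrac12\tilde\Psi\{Q,T\}\tilde\Psi+\tfrac12(\lambda\Gamma_{ab}\lambda)R^a\tilde\Psi R^b\tilde\Psi
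=-c\,(\lambda\Gamma_{ab}\lambda)\Phi^a\Phi^b .
\end{equation}
Together with \eqref{SGmin}, this gives the first-order result of \cite{BG}, namely $\E(\tilde\Psi+\kappa\Lambda^{(1)})\approx O(\kappa^2)$.

To go further, write $\Lambda=\sum_{i\geq1}\kappa^i\Lambda^{(i)}$ with $\Lambda^{(i)}$ of degree $i+1$. Suppose that the terms with $j<i$ have been found, where $i\geq2$, so that
\begin{equation}
\E\Big(\tilde\Psi+\sum_{j<i}\kappa^j\Lambda^{(j)}\Big)\approx\kappa^iX+O(\kappa^{i+1}).
\end{equation}
Because the constraints are unobstructed, \eqref{bianchi} shows as before that $X$ is closed in $\cC_{i+1}$. It has ghost number 4, and $i+1>2$. Therefore $X=-Q\Lambda^{(i)}$ in $\cC_{i+1}$ for some covariant $\Lambda^{(i)}$, and (a) follows by induction.

Equation \eqref{conv} now holds with $S_i$ the source of order $\kappa^i$ in \eqref{SGmin}, which is (b). Every minimal solution of $Q\tilde\Psi_i=S_i$ comes from a solution $\phi_i$ of the full constraints, because every closed minimal superfield of ghost number 3 comes from a linearized solution (Appendix B). Finally, $H^3(\cC_n)=0$ for $n>1$, and the parameters of superdiffeomorphisms, local Lorentz transformations and three-form gauge transformations are unconstrained. So the proof of (c) in section \ref{sec:all} also applies.

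The gauge-invariant ambiguity of section \ref{sec:poles} has no counterpart here. The coefficient of $\lambda^4$ in a minimal $\cG$ would have dimension $-1$, whereas all gauge-invariant fields of linearized supergravity have positive dimension. We conclude that \eqref{dec} reduces Cederwall's equation to the supergravity equation \eqref{SGmin} at every order in $\kappa$.

\appendix

\section{Cohomology at a fixed pure spinor}

This appendix derives \eqref{basis}. The second step is a special case of the twisting argument of \cite{SW}. Call the fixed pure spinor $\epsilon$, to distinguish it from the variable $\lambda$. In both dimensions it is a smooth point of the pure spinor cone.

Let $\cA=\bigoplus_G\cA^G$ be the minimal superfields that are polynomial in $x$, and let $Z\subset\cA^g$ be the closed ones. The supersymmetry generator
\begin{equation}
\delta=\epsilon^\alpha\left(\partial_\alpha+(\gamma^m\theta)_\alpha\partial_m\right)
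\end{equation}
squares to zero, anticommutes with $D_\alpha$, and agrees with $\epsilon^\alpha D_\alpha$ at $\theta=0$. Evaluation at $x=\theta=0$ identifies $M$ with the graded dual of the polynomial linearized solutions, and $\epsilon^\alpha D_\alpha$ with the transpose of $\delta$ up to sign. In $D=10$ the space of these solutions is $Z$. In $D=11$ it has the same $\delta$-cohomology as $Z$, by Appendix B. On unconstrained superfields $\delta$ has no cohomology, since $\{\delta,\bar\epsilon\theta\}=1$ for any $\bar\epsilon$ with $\bar\epsilon\epsilon=1$.

The first step is to show that
\begin{equation}
H(Z,\delta)=H(\cA,Q_0-\delta).
\end{equation}
Put $\cA'=\cA^0\oplus\dots\oplus\cA^{g-1}\oplus Z$. The quotient $\cA'/Z$ is a finite complex of unconstrained superfields, so it is acyclic. The quotient $\cA/\cA'$ has no $Q_0$-cohomology by \eqref{acyc}. Now $Q_0$ preserves the non-negative degree $2\deg x+\deg\theta+\deg\lambda$, while $\delta$ lowers it. Induction on this degree shows that $\cA/\cA'$ is also acyclic for $Q_0-\delta$.

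The second step is to compute the cohomology of
\begin{equation}
Q_0-\delta=(\lambda-\epsilon)^\alpha\partial_\alpha-\big((\lambda+\epsilon)\gamma^m\theta\big)\partial_m .
\end{equation}
Split $\theta=\theta'+\theta''$, where $\theta'$ lies in the tangent space $\{t:\epsilon\gamma^mt=0\}$ of the cone and $\theta''$ lies in a complement. Setting $\lambda=\epsilon$ and $\theta'=0$ is a chain map onto the polynomials in $(x,\theta'')$, with differential $-2(\epsilon\gamma^m\theta'')\partial_m$.

This map is an isomorphism on cohomology. By filtering by the degree in $x$, it is enough to check this for the differential $(\lambda-\epsilon)^\alpha\partial_\alpha$. Its cohomology is supported at $\lambda=\epsilon$, since $\lambda-\epsilon$ is exact. Near that point the components $(\lambda-\epsilon)'$ are coordinates on the cone, and $(\lambda-\epsilon)''=f\,(\lambda-\epsilon)'$ for a regular matrix $f$. So $\theta'$ cancels against these coordinates, and the cohomology is the exterior algebra on $\theta''-f\theta'$, as required.

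The remaining differential is the exterior derivative along the translations $(\epsilon\gamma^m)_\alpha\partial_m$, which are those with $J\geq0$. Its cohomology consists of the polynomials in the other five, or two, coordinates. Taking the dual gives \eqref{basis}.

In $D=10$, the gauge-invariant part of $M$ is dual to $Z/Q_0\cA^0$. The space $Q_0\cA^0\cong\cA^0/\mathbb C$ has a single $\delta$-class, represented by $Q_0(\bar\epsilon\theta)=\bar\epsilon\lambda$. It maps to the constant polynomial. So passing to the quotient removes only the class with $d=0$.

\section{Relation between $\tilde\Psi$ and the supergravity superfields}

Let $\mathcal S$ be the space of polynomial solutions of the linearized $D=11$ constraints. We show that $\phi\mapsto\tilde\Psi$ maps $\mathcal S$ onto $Z$ and preserves the $\delta$-cohomology. Let $\Omega^p$ be the polynomial $p$-forms on superspace, and let $\mathcal P$ be the parameters of superdiffeomorphisms and local Lorentz transformations. The linearized gauge transformations give the upper row of
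\begin{equation}\label{rows}
\begin{array}{ccccccc}
\Omega^0&\to&\Omega^1&\to&\Omega^2\oplus\mathcal P&\to&\mathcal S\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\cA^0&\to&\cA^1&\to&\cA^2&\to&Z .
\end{array}
\end{equation}
The vertical maps set $d\theta=\lambda$ and $\Pi^a=0$ in the forms and discard everything else. The diagram commutes because the contraction of $\hat H$ with a vector still contains $\Pi^a$. All the maps commute with the super-Poincar\'e algebra.

The vertical maps are isomorphisms on the cohomology of the rows. In degree 3 this is the statement that $\lambda^\alpha\lambda^\beta\lambda^\gamma C_{\alpha\beta\gamma}$ describes linearized supergravity \cite{B11,CNT}. In lower degrees, the cohomology of the lower row consists of the ghosts that generate vanishing gauge transformations \cite{B11,CNT}. These are the constants in degree 0, nothing in degree 1, and the Killing vectors and spinors in degree 2. Constant translations are represented by $(\lambda\Gamma_{ab}\theta)(\lambda\Gamma^b\theta)$. The upper row has the same cohomology by the Poincar\'e lemma.

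It remains to check that the map in degree 2 is injective. Its kernel is an ideal of the super-Poincar\'e algebra, and every non-zero ideal contains the translations. A translation along $x^a$ is accompanied by a two-form whose exterior derivative is proportional to $\Pi^b(d\theta\Gamma_{ab}d\theta)$. This two-form is proportional to
\begin{equation}
\Pi^b(\theta\Gamma_{ab}d\theta)+c'\,(\theta\Gamma^bd\theta)(\theta\Gamma_{ab}d\theta),
\end{equation}
where $c'\neq0$ is needed to cancel the contribution of $d\Pi^b$. Its image is a non-zero multiple of the class just quoted. So the kernel is zero.

Since $\Omega^2\to\cA^2$ is onto, so is $\mathcal S\to Z$. The mapping cone of \eqref{rows} is a finite exact complex. All its terms other than $\mathcal S$ and $Z$ consist of unconstrained superfields and have no $\delta$-cohomology. Hence $H(\mathcal S,\delta)=H(Z,\delta)$.

\section{The D-term at order $k^7$}

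In \eqref{Dterm}, define $\chi$ off shell by the gamma-traces of the first two equations of \eqref{lin}. It is linear in $A_\alpha$ and gauge invariant. So $\cB^\alpha$ is gauge invariant, contains fifteen fields, has dimension $-\frac{13}2$, and obeys $D_\alpha\cB^\alpha=0$.

Choose a covariant $(0,10)$-form $\Xi_{10}$ whose class \eqref{res} is $\cB^\alpha$. Then $\Res(Q_0\Xi_{10})=D_\alpha\cB^\alpha=0$, so $Q_0\Xi_{10}=-\bar\partial\Xi_9$ for some covariant $\Xi_9$. There is no Dolbeault cohomology in the intermediate degrees, so one can solve $Q_0\Xi_q=-\bar\partial\Xi_{q-1}$ down to $\Xi_0$. For $\Xi=\sum_q\Xi_q$, the superfield $\cG=Q\Xi=Q_0\Xi_0$ is holomorphic. It is therefore minimal, and it is gauge invariant by construction.

To show that $\cG$ is not a field redefinition, let $\langle\ \rangle$ extract the coefficient of the scalar $\lambda^3\theta^5$ from a minimal superfield independent of $x$. It vanishes on $Q$ of such a superfield \cite{B10}. Let $\Upsilon$ be an $x$-independent Dolbeault form of ghost number 2 such that $Q\Upsilon$ is minimal. Then
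\begin{equation}\label{pair}
\langle Q\Upsilon\rangle=c_0\int d^{16}\theta\,\Res\Upsilon,\qquad c_0\neq0 .
\end{equation}
Indeed, if $\Res\Upsilon=0$, the descent of section \ref{sec:poles} makes $\Upsilon$ minimal and the left side vanishes. So the left side is a linear function of $\Res\Upsilon$. At zero momentum $Q$ preserves the total degree in $\lambda$ and $\theta$, so only the term $\lambda^{-8}\theta^{16}$ can contribute. Taking $\Upsilon$ to be $\xi$ times the scalar $\lambda^3\theta^5$, with the substitution of section \ref{sec:poles}, shows that $c_0\neq0$.

Now evaluate $\cG$ multilinearly on fifteen on-shell plane waves. Let $V=\lambda^\alpha A'_\alpha$ be a sixteenth, chosen so that the total momentum vanishes. Since $V\cG=-Q(V\Xi)$, equation \eqref{pair} gives
\begin{equation}\label{amp}
\langle V\cG\rangle=-c_0\int d^{16}\theta\,A'_\alpha\cB^\alpha .
\end{equation}
The right side is $-c_0$ times the sixteen-point contact amplitude of $I$. The left side would vanish if $\cG$ were $Q$ of a minimal covariant superfield.

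For photons, $\chi=-\frac12\gamma^{mn}\theta F_{mn}+O(\theta^3)$, so $I$ is proportional to $\int d^{10}x\,\det(\gamma^{mn}F_{mn})$. For four-dimensional fields this determinant is proportional to $(F_+^2)^4(F_-^2)^4$, where $F_\pm$ are the self-dual and anti-self-dual parts. With eight photons of each helicity, the amplitude is the product of the polarizations of the non-zero polynomials $(F_+^2)^4$ and $(F_-^2)^4$. Each photon enters through only one of its two helicity spinors, and momentum conservation can be solved with the other spinors. So \eqref{amp} is non-zero for generic complex momenta, and $\cG$ cannot be removed by a field redefinition.

\end{document}
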